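\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[small, center]{titlesec}
\titlelabel{\thetitle. }
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Khat}{\widehat{K}}
\renewcommand{\Re}{\operatorname{Re}}
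\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MC}{\mathsf{MC}}

\title{A Short Proof that the Casselman Algebra and the Reduced Group $C^*$-algebra of a Real Reductive Group Have the Same $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a real reductive group $G$, Bradd proved that the Casselman algebra $\cS(G)$ and the reduced group $C^*$-algebra $C_r^*(G)$ have the same $K$-theory after both are cut down to the $K$-types of length at most $R$. His argument adapts Delorme's proof of the Paley-Wiener theorem. We give a short proof that uses no Paley-Wiener theory. It combines the classification of irreducible representations with Novodvorskii's theorem on commutative Banach algebras, and it also applies to the full algebras.
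\end{abstract}

\section{Introduction}

Let $G$ be a real reductive group, with maximal compact subgroup $K$. The Casselman algebra $\cS(G)$ of smooth functions with faster than exponential decay is a dense subalgebra of $C_r^*(G)$. It acts on every irreducible admissible representation of $G$, whereas $C_r^*(G)$ acts only on the tempered ones. Nevertheless, $K$-theory does not distinguish the two algebras.

To be precise, let $F$ be the set of $K$-types whose length, in Vogan's sense, is at most $R$. Let $\cS(G,F)$ and $C_r^*(G,F)$ be the corners of the two algebras cut out by $F$. Bradd \cite{bradd} proved that the inclusion induces an isomorphism
\begin{equation}\label{eq: intro}
K_*(\cS(G,F)) \xrightarrow{\cong} K_*(C_r^*(G,F)),
\end{equation}
a refinement of the Connes-Kasparov isomorphism. He filters both algebras by kernels of Fourier transforms and computes the subquotients up to Morita equivalence. For $\cS(G,F)$ this requires a Divisibility Theorem and a Factoring Theorem modelled on \cite{delormePW}, a Paley-Wiener theorem for minimal $K$-types, and the results of \cite{delormeflensted, delormesouaifi}. For $C_r^*(G,F)$ it requires the structure theorem of \cite{clarecrisphigson}.

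We shall prove \eqref{eq: intro} without any of these results. The point is that, for a suitable filtration, the subquotients need not be computed. It is enough to know their simple modules. The argument has three steps.

First, we write $\cS(G,F)$ as an inverse limit of Banach algebras $\cS_\ell(G,F)$, using the weights $\|g\|^\ell\, \Xi(g)$, where $\Xi$ is Harish-Chandra's function. With these weights, a representation with continuous parameter $\lambda$ gives a module over $\cS_\ell(G,F)$ exactly when $|\Re\lambda| \leq \ell$. The algebra $C_r^*(G,F)$ plays the role of $\ell = 0$.

Second, we list the $K$-types $\gamma_1, \gamma_2, \ldots$ by length, choose a minimal projection $q_n$ for each, and let $\cJ_n$ be the closed ideal \emph{generated} by $q_1, \ldots, q_n$. By construction, $\cJ_n/\cJ_{n-1}$ is Morita equivalent to its corner $\cB_n$ at $q_n$. A simple $\cB_n$-module is the multiplicity space of $\gamma_n$ in an irreducible representation that contains no earlier $K$-type. By Vogan's theorem it is one-dimensional, so $\cB_n$ is commutative modulo its radical.

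Third, we apply the Oka principle, in the form of Novodvorskii's theorem \cite{novodvorskii}. It shows that the $K$-theory of $\cB_n$ is that of its space of characters. This space is a closed subset of the tube $|\Re\lambda| \leq \ell$, modulo a finite group, and shrinking $\Re\lambda$ to zero retracts it onto the corresponding space for $C_r^*(G,F)$.

Because the isomorphism is obtained for each $\ell$ separately, we may let $F$ exhaust $\Khat$ before taking the inverse limit. Thus the same proof shows that $K_*(\cS(G)) \to K_*(C_r^*(G))$ is bijective, where the argument of \cite{bradd} gives surjectivity. On the other hand, we do not recover Bradd's description of the subquotients as Paley-Wiener algebras.

Several ideas below come from earlier work. The plan of filtering, passing to corners and contracting tubes is Bradd's. Ideals generated by minimal projections, with commutative corners, were used for $C^*$-algebras by Higson \cite{higson} and Afgoustidis \cite{afgoustidis}. The idea of combining an Oka principle with a homotopy goes back to Bost \cite{bost}; see \cite[Section 6.4]{survey}. Banach algebras weighted by $\Xi$ appear in Lafforgue's work \cite{lafforgue}, and our treatment of simple modules follows Godement \cite{godement}. For periodic cyclic homology, the principle that only the spectra of the subquotients matter is due to Baum and Nistor \cite{baumnistor}, and Gaudillot-Estrada \cite{gaudillot} has recently used it to compare the Hecke algebras of $G$ and of its Cartan motion group. What we add is that Novodvorskii's theorem carries the method of Higson and Afgoustidis over to Banach completions of $\cS(G)$, where it takes the place of Paley-Wiener theory.

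Section 2 states the results and introduces the Banach completions. Section 3 contains three general lemmas on $K$-theory, and Section 4 lists the classical representation theory that we quote. In Section 5 we define the filtrations and state a ``Spectrum Theorem'' for the algebras $\cB_n$. We deduce the main theorem from it in Section 6, and prove it in Section 7.

\section{Preliminaries}

We work with the same groups as \cite{bradd}, namely those of \cite{knappcommutativity}. Thus $G$ is a closed subgroup of $\GL(n,\bR)$ with reductive Lie algebra and finitely many components, and $G \subset G_\bC \cdot Z_\bC(G)$, where $G_\bC$ is the connected complexification and $Z_\bC(G)$ is the centralizer of $G$ in $\GL(n,\bC)$. The theories of Harish-Chandra and Vogan apply to these groups \cite[Section 1.2]{delormeclozel}.

Real Lie algebras carry a subscript $0$, which is dropped for their complexifications. Let $\fg_0 = \fk_0 + \fp_0$ be the Cartan decomposition, with involution $\theta$, and let $B$ be an invariant symmetric form such that $\langle X, Y\rangle = -B(X,\theta Y)$ is an inner product on $\fg_0$. For $g = k\exp X$ with $k \in K$ and $X \in \fp_0$, put $\|g\| = e^{|X|}$. This function is $K$-bi-invariant and submultiplicative.

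Convolution is written as juxtaposition. We regard elements of $\cU(\fg)$ as distributions supported at the identity. We regard functions on $K$ as measures on $G$, by means of the normalized Haar measure $m_K$. The symbols $X^I$ denote the ordered monomials in a fixed basis of $\fg_0$.

\begin{defn}
The Casselman algebra $\cS(G)$ is the Fr\'echet algebra of all $\phi \in C^\infty(G)$ for which the seminorms
\[\int_G \|g\|^N\, |(X^I \phi X^J)(g)|\,dg\]
are finite for all $N$, $I$ and $J$. The algebra $C_r^*(G)$ is the closure of $L^1(G)$ in the bounded operators on $L^2(G)$. Both contain $C_c^\infty(G)$ as a dense subalgebra.
\end{defn}

\begin{defn}
Let $(\gamma, V_\gamma) \in \Khat$ have dimension $d_\gamma$. The conjugates of its matrix coefficients form a convolution algebra isomorphic to $\End(V_\gamma)$. We write $p_\gamma$ for the unit of this algebra, and we fix in it a rank-one projection
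\[q_\gamma(k) = d_\gamma \overline{\langle \gamma(k)v, v\rangle}, \qquad \|v\| = 1.\]
In any representation of $K$, the rank of $q_\gamma$ is the multiplicity of $\gamma$. For finite $F \subset \Khat$ we put $p_F = \sum_{\gamma\in F} p_\gamma$ and
\[\cS(G,F) = p_F\cS(G)p_F, \qquad C_r^*(G,F) = p_F C_r^*(G) p_F.\]
\end{defn}

\begin{defn}
The length of $\gamma \in \Khat$ is $\|\gamma\| = |\overline\gamma + 2\rho_c|^2$, where $\overline\gamma$ is a highest weight of $\gamma$ and $2\rho_c$ is the sum of the positive roots of $\fk$. The \emph{minimal $K$-types} of a representation are its $K$-types of least length.
\end{defn}

We use Phillips' $K$-theory for Fr\'echet algebras, which agrees with the usual one on Banach algebras \cite{phillips}. We call a continuous homomorphism a \emph{$K$-equivalence} if it induces isomorphisms on $K_0$ and $K_1$. We shall prove the following two statements, of which the first is the main theorem of \cite{bradd}.

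\begin{thm}\label{thm: main}
Let $R \geq 0$ and $F = \{\gamma \in \Khat : \|\gamma\| \leq R\}$. Then the inclusion $\cS(G,F) \to C_r^*(G,F)$ is a $K$-equivalence.
\end{thm}

\begin{thm}\label{thm: full}
The inclusion $\cS(G) \to C_r^*(G)$ is a $K$-equivalence.
\end{thm}

\subsection{Banach completions}

Let $\Xi$ be Harish-Chandra's spherical function. It is $K$-bi-invariant, and $0 < \Xi \leq \Xi(1) = 1$. For $X \in \fp_0$, let $\rho(X)$ be half the sum of the positive eigenvalues of $\ad X$, counted with multiplicity. There are constants $C$ and $s$ such that
\begin{gather}
\int_K \Xi(xky)\,dk = \Xi(x)\Xi(y), \label{eq: Xi product}\\
e^{-\rho(X)} \leq \Xi(\exp X) \leq C(1+|X|)^s e^{-\rho(X)}, \label{eq: Xi size}\\
\|m_K\delta_g m_K\|_{L^2(G) \to L^2(G)} \leq \Xi(g). \label{eq: Herz}
\end{gather}
The first two facts are Harish-Chandra's (see \cite[Chapter VII]{knappoverview} and \cite[Section 4.5]{wallach}). The third is Herz's majorization principle \cite{herz, CHH}.

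For $\ell \geq 0$ put $\omega_\ell(g) = \|g\|^\ell\, \Xi(g)$. By \eqref{eq: Xi size} we can fix an integer $\ell_0 \geq 1$ with $\omega_{\ell_0} \geq 1$. For integers $\ell \geq \ell_0$ and $\phi \in \cS(G)$, define
\[\phi^\sharp(g) = \sup_{k,k' \in K}|\phi(kgk')|, \qquad \|\phi\|_\ell = \sum_{|I|,|J| \leq \ell}\int_G (X^I\phi X^J)^\sharp\,\omega_\ell\,dg.\]

\begin{lem}\label{lem: norms}
The increasing sequence of norms $\|\cdot\|_\ell$ defines the topology of $\cS(G)$. Convolution on either side by a finite measure on $K$ is bounded for each of these norms, and
\begin{equation}\label{eq: submult}
\|\phi\,\delta_g\,\psi\|_\ell \leq \omega_\ell(g)\,\|\phi\|_\ell\,\|\psi\|_\ell \qquad (g \in G).
\end{equation}
\end{lem}

\begin{proof}
We have $\|g\|^{\ell-\ell_0} \leq \omega_\ell(g) \leq \|g\|^\ell$. The Sobolev inequality on $K \times K$ bounds $\phi^\sharp(g)$ by a constant times the sum of the averages over $KgK$ of finitely many of the functions $|X^I\phi X^J|$. This gives the first assertion. The second holds because the adjoint action of $K$ preserves the span of the $X^I$ with $|I| \leq \ell$.

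For the third, note that $(\phi\delta_g\psi)^\sharp \leq \phi^\sharp\delta_g\psi^\sharp$. Since $\phi^\sharp$ and $\psi^\sharp$ are $K$-bi-invariant, \eqref{eq: Xi product} gives
\[\int_G (\phi^\sharp\delta_g\psi^\sharp)\,\omega_\ell = \iint \phi^\sharp(x)\psi^\sharp(y)\,\omega_\ell(xgy)\,dx\,dy \leq \omega_\ell(g)\int_G\phi^\sharp\omega_\ell\int_G\psi^\sharp\omega_\ell.\]
Apply this to $X^I\phi$ and $\psi X^J$, and sum over $I$ and $J$.
\end{proof}

Taking $g = 1$ shows that the completion $\cS_\ell(G)$ of $\cS(G)$ for $\|\cdot\|_\ell$ is a Banach algebra. Put $\cS_\ell(G,F) = p_F\cS_\ell(G)p_F$. Then
\begin{equation}\label{eq: limits}
\cS(G) = \varprojlim \cS_\ell(G), \qquad \cS(G,F) = \varprojlim \cS_\ell(G,F),
\end{equation}
and all the maps involved have dense range. Since $\|\cdot\|_\ell$ dominates the $L^1$-norm, the inclusion of $\cS(G)$ extends to a continuous homomorphism $\cS_\ell(G) \to C_r^*(G)$.

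\section{Banach algebra $K$-theory and Morita equivalence}

\subsection{Inverse limits}

\begin{lem}\label{lem: limit}
Let $\cA = \varprojlim \cA_\ell$ be the limit of a sequence of Banach algebras and homomorphisms with dense range. If all the maps $\cA_{\ell+1} \to \cA_\ell$ are $K$-equivalences, then so are the maps $\cA \to \cA_\ell$.
\end{lem}

\begin{proof}
Phillips \cite[Theorem 6.5]{phillips} gives an exact sequence
\[0 \to \varprojlim{}^1 K_{1-*}(\cA_\ell) \to K_*(\cA) \to \varprojlim K_*(\cA_\ell) \to 0,\]
and $\varprojlim^1$ vanishes on a sequence of isomorphisms.
\end{proof}

\subsection{Morita equivalence}

An idempotent multiplier $q$ of a Banach algebra $\cA$ is \emph{full} if $\cA q\cA$ spans a dense subspace of $\cA$. The next lemma is a case of Lafforgue's Morita invariance theorem (see \cite{paravicini}). It has a short direct proof, in which the use of the mapping cone is borrowed from \cite[Section 3]{bradd}.

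\begin{lem}\label{lem: morita}
If $q$ is full, then the inclusion $q\cA q \to \cA$ is a $K$-equivalence.
\end{lem}

\begin{proof}
We first prove surjectivity. Since the invertible matrices form an open set and $q$ is full, each class in $K_1(\cA)$ has a representative $1 + xy$, where $x$ and $y$ are rectangular matrices over $\cA q$ and $q\cA$ respectively. The identity
\[\begin{bmatrix}1&x\\0&1\end{bmatrix}
\begin{bmatrix}1+xy&0\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\-y&1\end{bmatrix}
=
\begin{bmatrix}1&0\\-y&1\end{bmatrix}
\begin{bmatrix}1&0\\0&1+yx\end{bmatrix}
\begin{bmatrix}1&x\\0&1\end{bmatrix}\]
shows that $1 + yx$ is invertible and represents the same class. As $yx$ has entries in $q\cA q$, the map on $K_1$ is onto. The multiplier $q$ is also full for the suspension $S\cA = C_0((0,1),\cA)$, so by Bott periodicity the map on $K_0$ is onto as well.

Now consider the mapping cone
\[\MC = \{f \in C([0,1],\cA) : f(0) \in q\cA q,\ f(1) = 0\}.\]
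Here again $q$ is full, because it is full for the ideal $S\cA$ and for the quotient $q\cA q$. Hence $K_*(q\MC q) \to K_*(\MC)$ is onto. But $q\MC q = C_0([0,1), q\cA q)$ is contractible. So $K_*(\MC) = 0$, and the lemma follows from the exact sequence of the mapping cone.
\end{proof}

\subsection{The Oka principle}

For a Banach algebra $\cB$, let $\widehat\cB$ be the locally compact space of its nonzero characters. Novodvorskii's theorem (\cite{novodvorskii}; see \cite{braddhigson} for an exposition) states that the Gelfand transform $\cB \to C_0(\widehat\cB)$ is a $K$-equivalence whenever $\cB$ is commutative. The nonunital case follows from the unital one by adjoining a unit. Below, ``simple'' means algebraically simple with nonzero action.

\begin{lem}\label{lem: oka}
If every simple module over a Banach algebra $\cB$ is one-dimensional, then the Gelfand transform $\cB \to C_0(\widehat\cB)$ is a $K$-equivalence.
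\end{lem}

\begin{proof}
By hypothesis, the Jacobson radical $\cN$ of $\cB$ is the intersection of the kernels of the characters. So $\cB/\cN$ is commutative and has the same characters as $\cB$. Every element of the convex set $1 + M_m(\cN)$ is invertible, so the groups $K_1(\cN) = \pi_0(\GL_\infty(\cN))$ and $K_0(\cN) \cong \pi_1(\GL_\infty(\cN))$ vanish. Therefore $\cB \to \cB/\cN$ is a $K$-equivalence, and Novodvorskii's theorem applies to $\cB/\cN$.
\end{proof}

\section{Representation theory background}\label{sec: background}

\subsection{Notation}

Let $P = MAN$ be a parabolic subgroup, $\sigma$ an irreducible tempered representation of $M$, and $\lambda \in \fa^*$. We realize the normalized induced representation $\pi^P_{\sigma,\lambda}$ in the compact picture, on a Hilbert space $\cH_\sigma$ of functions on $K$. The action of $K$ does not depend on $\lambda$. For $\lambda \in i\fa_0^*$ the representation is unitary and weakly contained in $L^2(G)$.

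Write $x \in KMa_P(x)N$ with $a_P(x) \in A$. The operator $\pi^P_{\sigma,\lambda}(g)$ is the unitary operator $\pi^P_{\sigma,0}(g)$ followed by multiplication by $k \mapsto a_P(g^{-1}k)^{-\lambda}$. So it is holomorphic in $\lambda$, and the standard inequality $|\log a_P(x)| \leq \log\|x\|$ (see \cite{kostant}) gives
\begin{equation}\label{eq: trivial bound}
\|\pi^P_{\sigma,\lambda}(g)\| \leq \|g\|^{|\Re\lambda|}.
\end{equation}
The Casimir element $\Omega$ acts in $\pi^P_{\sigma,\lambda}$ by $\langle\lambda,\lambda\rangle + c_\sigma$, where the pairing is complex bilinear and $c_\sigma$ is a constant.

We call $(P,\sigma)$ a \emph{cuspidal pair} if $\sigma$ is in the discrete series. We write $W_\sigma$ for the stabilizer of $\sigma$ in the finite group $N_K(\fa_0)/Z_K(\fa_0)$.

\subsection{The classification of irreducible representations}

\begin{thm}[{Harish-Chandra; see \cite[Sections 3.4, 3.5]{wallach}}]\label{thm: HC}
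Irreducible unitary representations of $G$ are admissible. Every irreducible $(\fg,K)$-module is the module of $K$-finite vectors of an irreducible admissible Hilbert space representation, and contains each $\gamma \in \Khat$ at most $d_\gamma$ times. The $K$-finite matrix coefficients of an admissible Hilbert space representation are real analytic, and depend only on its $(\fg,K)$-module.
\end{thm}

\begin{thm}[{Vogan \cite{voganpaper}, \cite[Sections 6.5, 6.6]{voganbook}}]\label{thm: vogan}
Let $\gamma \in \Khat$. There is a cuspidal pair $(P,\sigma)$ such that $\gamma$ is a minimal $K$-type of $\cH_\sigma$, of multiplicity one. Let $J_\lambda$ be the irreducible subquotient of $\pi^P_{\sigma,\lambda}$ that contains $\gamma$.
\begin{enumerate}
\item Every irreducible $(\fg,K)$-module having $\gamma$ as a minimal $K$-type is isomorphic to some $J_\lambda$. Moreover, $J_\lambda \cong J_{\lambda'}$ if and only if $\lambda' \in W_\sigma\lambda$.
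\item The set of minimal $K$-types of $J_\lambda$ depends only on the stabilizer of $\lambda$ in $W_\sigma$.
\item The module $J_\lambda$ does not depend on the choice of $P$ with Levi subgroup $MA$. It is a quotient of $\pi^P_{\sigma,\lambda}$ when $\Re\lambda$ lies in the closed positive chamber for $P$.
\end{enumerate}
\end{thm}

Part 2 is usually stated in a more precise form: the set in question is the orbit of $\gamma$ under the characters of the $R$-group that are trivial on the image of the stabilizer. See \cite[Theorems 4.4.8 and 6.6.15]{voganbook} and \cite[Theorem 1]{delormeHC}.

\begin{thm}[{Langlands; see \cite[Sections 5.3, 5.4]{wallach}, \cite[Lemma 7.23 and Theorem 7.24]{knappoverview}}]\label{thm: langlands}
Let $Q = M_QA_QN_Q$ be a parabolic subgroup, let $\tau$ be an irreducible tempered representation of $M_Q$, and let $\nu \in \fa_Q^*$ have real part in the open positive chamber. Let $\mathsf A$ be the standard intertwining operator from $\pi^Q_{\tau,\nu}$ to $\pi^{\theta Q}_{\tau,\nu}$, acting on the $K$-finite vectors of $\cH_\tau$. Then $\ker\mathsf A$ is the unique maximal proper submodule. If $w$ is $K$-finite and $X$ lies in the open positive chamber of $\fa_{Q,0}$, then
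\[\lim_{t\to+\infty} e^{t\rho(X) - t\nu(X)}\big\langle \pi^Q_{\tau,\nu}(\exp tX)w, w\big\rangle = \big\langle (\mathsf Aw)(1), w(1)\big\rangle.\]
\end{thm}

\begin{defn}\label{defn: characters}
In the setting of Theorem \ref{thm: vogan}, put $q = q_\gamma$ and $\cD = qC_c^\infty(G)q$. Let $v$ be a unit vector in the line $q\cH_\sigma$, and define
\[\varphi_\lambda(g) = \langle \pi^P_{\sigma,\lambda}(g)v, v\rangle, \qquad \chi_\lambda(\phi) = \int_G \phi(g)\varphi_\lambda(g)\,dg \quad (\phi \in \cD).\]
\end{defn}

Thus $\chi_\lambda$ is the nonzero character by which $\cD$ acts on $q\cH_\sigma$, or equivalently on $qJ_\lambda$. An irreducible module is determined by any one of its nonzero matrix coefficients, so Theorem \ref{thm: vogan} gives
\begin{equation}\label{eq: W orbits}
\chi_\lambda = \chi_{\lambda'} \iff \lambda' \in W_\sigma\lambda.
\end{equation}

\section{Filtrations on $\cS_\ell(G,F)$ and $C_r^*(G,F)$}

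Let $F$ be as in Theorem \ref{thm: main}. List its elements as $\gamma_1, \ldots, \gamma_{|F|}$ in order of nondecreasing length, breaking ties arbitrarily, and put $q_n = q_{\gamma_n}$. Every $K$-type shorter than $\gamma_n$ is then one of $\gamma_1, \ldots, \gamma_{n-1}$. To treat all our algebras at once, we write
\[\cA^0 = C_r^*(G,F), \qquad \cA^\ell = \cS_\ell(G,F) \quad (\ell \geq \ell_0).\]
From now on, $\ell$ is either $0$ or an integer at least $\ell_0$. The algebra $p_FC_c^\infty(G)p_F$ is continuously and densely included in each $\cA^\ell$.

\begin{defn}
Let $\cJ_n^\ell$ be the closed linear span of $\bigcup_{j\leq n}\cA^\ell q_j\cA^\ell$, so that $\cJ_0^\ell = 0$. These are ideals of $\cA^\ell$, stable under the multipliers $q_j$. Define
\[\cB_n^\ell = q_n\cA^\ell q_n \,/\, q_n\cJ_{n-1}^\ell q_n.\]
\end{defn}

\begin{lem}\label{lem: filtration}
We have $\cJ^\ell_{|F|} = \cA^\ell$ and $\cB_n^\ell = q_n(\cJ_n^\ell/\cJ_{n-1}^\ell)q_n$. The inclusion $\cB_n^\ell \to \cJ_n^\ell/\cJ_{n-1}^\ell$ is a $K$-equivalence.
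\end{lem}

\begin{proof}
We omit $\ell$. If $u_i \in C_c^\infty(G)$ is a Dirac sequence, then $p_Fu_ip_F$ is a two-sided approximate identity for $p_FC_c^\infty(G)p_F$. It follows that $\cA\cA$ spans a dense subspace of $\cA$, and that $\cA q_n$ and $q_n\cA$ lie in $\cJ_n$.

Each $p_{\gamma_j}$ is a finite sum of elements $aq_jb$ with $a, b \in \End(V_{\gamma_j})$. Hence $\cA\cA = \cA p_F\cA \subset \cJ_{|F|}$, which is the first assertion. The second follows from $q_n\cJ_nq_n = q_n\cA q_n$. Finally,
\[\cA q_n\cA = (\cA q_n)q_n(q_n\cA) \subset \cJ_nq_n\cJ_n.\]
So $q_n$ is full for $\cJ_n/\cJ_{n-1}$, and Lemma \ref{lem: morita} applies.
\end{proof}

Now fix $n$, and use the notation of Theorem \ref{thm: vogan} and Definition \ref{defn: characters} with $\gamma = \gamma_n$. The natural homomorphism $\cD \to \cB_n^\ell$ is continuous and has dense range. Put
\begin{align*}
Y &= \{\lambda \in \fa^* : J_\lambda \text{ contains none of } \gamma_1, \ldots, \gamma_{n-1}\},\\
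Y^\ell &= \{\lambda \in Y : |\Re\lambda| \leq \ell\}.
\end{align*}
Both sets are $W_\sigma$-invariant.

\begin{thm}[Spectrum Theorem]\label{thm: spectrum}
The set $Y$ is closed in $\fa^*$. Every simple $\cB_n^\ell$-module is one-dimensional, and $\lambda \mapsto \chi_\lambda$ induces a homeomorphism from $Y^\ell/W_\sigma$ onto the space of characters of $\cB_n^\ell$.
\end{thm}

We prove this in Section \ref{sec: spectrum}.

\section{Proof of Theorems \ref{thm: main} and \ref{thm: full}}

\begin{lem}\label{lem: retraction}
The restriction map $C_0(Y^\ell/W_\sigma) \to C_0(Y^0/W_\sigma)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
For $t \in [0,1]$ put $h_t(\lambda) = t\Re\lambda + i\Im\lambda$. A $K$-type $\gamma_j$ with $j < n$ is no longer than $\gamma_n$, so it can occur in $J_\lambda$ only as a minimal $K$-type. By part 2 of Theorem \ref{thm: vogan}, membership of $\lambda$ in $Y$ therefore depends only on its stabilizer in $W_\sigma$. For $t > 0$, the points $\lambda$ and $h_t(\lambda)$ have the same stabilizer, so $h_t(Y) \subset Y$. Since $Y$ is closed, this holds for $t = 0$ too.

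Thus $h$ is a $W_\sigma$-equivariant deformation retraction of $Y^\ell$ onto $Y^0$. It is proper as a map $[0,1] \times Y^\ell \to Y^\ell$, because it preserves $\Im\lambda$ and $\Re\lambda$ is bounded.
\end{proof}

\begin{thm}\label{thm: banach}
For every $\ell \geq \ell_0$, the map $\cS_\ell(G,F) \to C_r^*(G,F)$ is a $K$-equivalence.
\end{thm}

\begin{proof}
The map carries $\cJ_n^\ell$ into $\cJ_n^0$, and for each $n$ it gives a commutative diagram
\[\xymatrix{
\cJ_n^\ell/\cJ_{n-1}^\ell \ar[d] & \cB_n^\ell \ar[l] \ar[r] \ar[d] & C_0(Y^\ell/W_\sigma) \ar[d]\\
\cJ_n^0/\cJ_{n-1}^0 & \cB_n^0 \ar[l] \ar[r] & C_0(Y^0/W_\sigma).
}\]
The arrows pointing left are $K$-equivalences by Lemma \ref{lem: filtration}. The arrows pointing right are Gelfand transforms, and are $K$-equivalences by Theorem \ref{thm: spectrum} and Lemma \ref{lem: oka}. The right vertical arrow is a $K$-equivalence by Lemma \ref{lem: retraction}. Hence so is the left vertical arrow. By the six-term sequence, the five lemma and induction on $n$, each map $\cJ_n^\ell \to \cJ_n^0$ is a $K$-equivalence. Take $n = |F|$.
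\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem \ref{thm: banach}, all the maps $\cS_{\ell+1}(G,F) \to \cS_\ell(G,F)$ are $K$-equivalences. By \eqref{eq: limits} and Lemma \ref{lem: limit}, so is $\cS(G,F) \to \cS_\ell(G,F)$. Compose this with the map of Theorem \ref{thm: banach}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: full}]
The $K\times K$-finite functions are dense in $\cS(G)$. So as $R \to \infty$, the subalgebras $\cS_\ell(G,F)$ and $C_r^*(G,F)$ have dense union in $\cS_\ell(G)$ and $C_r^*(G)$ respectively. The $K$-theory of Banach algebras commutes with such direct limits \cite[Theorem 3.3]{braddhigson}, so each map $\cS_\ell(G) \to C_r^*(G)$ is a $K$-equivalence. Now apply Lemma \ref{lem: limit} as before.
\end{proof}

\section{Proof of the Spectrum Theorem}\label{sec: spectrum}

We keep the notation $\gamma = \gamma_n$, $q = q_n$ and $\cD = qC_c^\infty(G)q$. We must decide which $\chi_\lambda$ are continuous for the norm of $\cA^\ell$, and show that every simple module comes from a representation of $G$.

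\subsection{Growth of matrix coefficients}

The following lemma is in the spirit of the Helgason-Johnson theorem on bounded spherical functions \cite{helgasonjohnson}.

\begin{lem}\label{lem: growth}
For $\lambda \in \fa^*$, the following are equivalent:
\begin{enumerate}
\item[(a)] $|\Re\lambda| \leq \ell$;
\item[(b)] the character $\chi_\lambda$ of $\cD$ is continuous for the norm of $\cA^\ell$;
\item[(c)] the function $\varphi_\lambda/\omega_\ell$ is bounded on $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda = \mu + i\eta$ with $\mu, \eta \in \fa_0^*$. Since $|q| \leq d_\gamma$ on $K$, \eqref{eq: Herz} implies
\begin{equation}\label{eq: q Herz}
\|q\delta_gq\|_{L^2(G)\to L^2(G)} \leq d_\gamma^2\,\Xi(g).
\end{equation}

(a) $\Rightarrow$ (b). If $\ell = 0$, this holds because $\pi^P_{\sigma,\lambda}$ is weakly contained in $L^2(G)$. Otherwise, fix $g$ and consider the entire function
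\[f(z) = \|g\|^{-z|\mu|}\,\varphi_{z\mu + i\eta}(g).\]
It is bounded on $\Re z \geq 0$ by \eqref{eq: trivial bound}. On the imaginary axis it is bounded by $d_\gamma^2\,\Xi(g)$, by weak containment and \eqref{eq: q Herz}. The Phragm\'en-Lindel\"of principle gives $|f(1)| \leq d_\gamma^2\,\Xi(g)$. Hence $|\varphi_\lambda| \leq d_\gamma^2\,\omega_\ell$, and so $|\chi_\lambda(\phi)| \leq d_\gamma^2\|\phi\|_\ell$.

(b) $\Rightarrow$ (c). Choose $u \in \cD$ with $\chi_\lambda(u) = 1$. Then $\varphi_\lambda(g) = \chi_\lambda(u\delta_gu)$. The norm of $u\delta_gu$ in $\cA^\ell$ is $O(\omega_\ell(g))$, by \eqref{eq: submult} if $\ell \geq \ell_0$ and by \eqref{eq: q Herz} if $\ell = 0$.

(c) $\Rightarrow$ (a). We may assume $\mu \neq 0$. Let $X \in \fa_0$ be the vector dual to $\mu$, and let $Q$ be the parabolic subgroup defined by the nonnegative eigenvalues of $\ad X$. As $\varphi_\lambda$ depends only on $J_\lambda$, part 3 of Theorem \ref{thm: vogan} lets us assume that $\mu$ is dominant for $P$. Then $P \subset Q$, and $J_\lambda$ is a quotient of $\pi^P_{\sigma,\lambda}$.

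Since $X \in \fa_{Q,0}$, the form $\lambda$ is imaginary on the orthogonal complement $\fa_0 \cap \fm_{Q,0}$ of $\fa_{Q,0}$ in $\fa_0$. Induction in stages therefore writes $\pi^P_{\sigma,\lambda}$ as a finite direct sum of representations $\pi^Q_{\tau,\nu}$ as in Theorem \ref{thm: langlands}, with $\nu = \lambda|_{\fa_Q}$. Consider the summand that contains $\gamma$. Its irreducible quotient is $J_\lambda$, so $\mathsf A$ acts on its $\gamma$-isotypical subspace, which is irreducible under $K$, by a nonzero scalar.

Choose a $K$-translate $w$ of $v$ with $w(1) \neq 0$. For this $w$, the limit in Theorem \ref{thm: langlands} is nonzero. The matrix coefficient of $w$ is a $K \times K$-translate of $\varphi_\lambda$, so it is $O(\omega_\ell)$. Since $\Re\nu(X) = |X|^2$, we conclude from \eqref{eq: Xi size} that
\[e^{t|X|^2 - t\rho(X)} = O\big(t^s e^{t\ell|X| - t\rho(X)}\big) \qquad (t \to +\infty).\]
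Hence $|\mu| = |X| \leq \ell$.
\end{proof}

\subsection{Simple modules}

The next lemma is a version of Godement's correspondence between spherical functions and representations \cite{godement}.

\begin{lem}\label{lem: simple}
Let $\cD \to \cB$ be a continuous homomorphism into a Banach algebra, with dense range, and let $E$ be a simple $\cB$-module. Then there is an irreducible admissible Hilbert space representation $(\pi,\cH)$ of $G$ such that $E \cong q\cH$ as $\cD$-modules.
\end{lem}

\begin{proof}
We first show that $E$ is finite-dimensional. Irreducible unitary representations separate the points of $\cD$, and by Theorem \ref{thm: HC} they represent $\cD$ by matrices of size at most $d_\gamma$. So $\cD$, and by density $\cB$, satisfies the identity
\[\sum_{\kappa \in S_m}\operatorname{sgn}(\kappa)\,x_{\kappa(1)}\cdots x_{\kappa(m)} = 0, \qquad m = d_\gamma^2 + 1.\]
This identity fails in $M_{m+1}(\bC)$, for the matrix units $x_i = e_{i,i+1}$. A simple module over a Banach algebra has commutant $\bC$ and closed annihilator \cite[Sections 24, 25]{bonsallduncan}. If $\dim E > m$, the Jacobson density theorem would make $M_{m+1}(\bC)$ a quotient of a subalgebra of $\cB$, which is impossible. So $\dim E \leq m$, and the action $\beta: \cD \to \End(E)$ is continuous and onto.

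Choose $u \in \cD$ with $\beta(u) = 1$. For a compactly supported distribution $T$ on $G$, put
\[\Phi(T) = \beta(uTu).\]
This is the pairing of $T$ with the smooth function $\Phi(g) = \beta(u\delta_gu)$, and $\Phi(T) = \Phi(qTq)$. If $T = qTq$, then $uT$ and $Tu$ lie in $\cD$, and $\beta(uT) = \Phi(T) = \beta(Tu)$. So on the algebra of such $T$, the map $\Phi$ is a homomorphism extending $\beta$. In particular, the central element $\Omega q$ is sent to a scalar. The Casimir element $\Omega_K$ of $K$ multiplies $q$ by a scalar. Hence the function $\Phi$ is an eigenfunction of the elliptic operator $\Omega - 2\Omega_K$, and is real analytic.

Let $\cR$ be the Hecke algebra of $K$-finite distributions supported in $K$. Its approximately unital modules are the $(\fg,K)$-modules \cite[Theorem 1.117]{knappvogan}. A linear form on $\End(E)$ that vanishes on $\Phi(q\cR q)$ annihilates all derivatives of $\Phi$ at all points of $K$. Since $K$ meets every component of $G$, it annihilates $\Phi(G)$, and hence $\beta(\cD) = \End(E)$. Therefore $\Phi(q\cR q) = \End(E)$, and $E$ is a simple $q\cR q$-module.

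Let $V$ be the quotient of $\cR q \otimes_{q\cR q} E$ by its largest submodule annihilated by $q$. Then $qV = E$. Any nonzero submodule of $V$ meets $E$ nontrivially, so it contains $E$, which generates $V$. Thus $V$ is an irreducible $(\fg,K)$-module. Realize it in a representation $(\pi,\cH)$ by Theorem \ref{thm: HC}. The $\End(E)$-valued analytic functions $\pi(q)\pi(g)\pi(q)$ and $\Phi(g)$ have the same derivatives at all points of $K$, so they are equal. Integrating against elements of $\cD$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: spectrum}]
The ideal $q\cJ_{n-1}^\ell q$ is the closed span of the elements
\begin{equation}\label{eq: generators}
q\,\phi\,q_j\,\psi\,q \in \cD, \qquad \phi,\psi \in C_c^\infty(G), \quad j < n.
\end{equation}
Let $\cH$ be an irreducible Hilbert space representation with $q\cH \neq 0$. For each nonzero $\xi \in \cH$, the subspace $C_c^\infty(G)\xi$ is dense. So the elements \eqref{eq: generators} all act as zero on $q\cH$ if and only if $q_j\cH = 0$ for all $j < n$. In particular, $\lambda \in Y$ if and only if $\chi_\lambda$ vanishes on the elements \eqref{eq: generators}. As $\lambda \mapsto \chi_\lambda(\phi)$ is continuous for each $\phi \in \cD$, the set $Y$ is closed. By Lemma \ref{lem: growth}, $\chi_\lambda$ defines a character of $\cB_n^\ell$ if and only if $\lambda \in Y^\ell$.

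Now let $E$ be a simple $\cB_n^\ell$-module, and write $E \cong q\cH$ as in Lemma \ref{lem: simple}. By the previous paragraph, $\cH$ contains $\gamma_n$ and none of $\gamma_1, \ldots, \gamma_{n-1}$. So $\gamma_n$ is a minimal $K$-type of $\cH$, and by part 1 of Theorem \ref{thm: vogan} the $(\fg,K)$-module of $\cH$ is some $J_\lambda$. Hence $E$ is one-dimensional, with character $\chi_\lambda$. In view of \eqref{eq: W orbits}, we have a bijection from $Y^\ell/W_\sigma$ onto the space of characters of $\cB_n^\ell$.

Characters of a Banach algebra have norm at most $1$, so their convergence can be tested on $\cD$. The bijection is therefore continuous. For $\phi \in \cD$ and $\lambda \in Y^\ell$ we also have
\[|\langle\lambda,\lambda\rangle + c_\sigma|\,|\chi_\lambda(\phi)| = |\chi_\lambda(\Omega\phi)| \leq \|\Omega\phi\|_{\cA^\ell}.\]
Since $\Re\lambda$ is bounded, this shows that $\chi_\lambda \to 0$ as $\lambda \to \infty$ in $Y^\ell$. So our map extends to a continuous bijection between the one-point compactifications, and is a homeomorphism.
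\end{proof}

\end{document}
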